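# A short proof of versality for the relative Fukaya category

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sheridan gave a criterion for the relative Fukaya category to be a versal deformation of the Fukaya category of the divisor complement. We give a shorter proof of the criterion and of its equivariant version. Each deformation is put in Kuranishi gauge by solving one fixed-point equation, and the mirror map is then read off from the resulting cohomology classes.

## 1 Introduction

### 1.1 The mirror map as a change of coordinates

Seidel's approach to homological mirror symmetry [Sei02, Sei15] begins by matching two categories at a degenerate limit. One must then match their deformations, up to a change of parameters called the mirror map. The main theorems of [She20] say when this is possible. Their proof builds the mirror map and an equivalence together, correcting both at each order.

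The two tasks can be separated. After a gauge transformation, a deformation is determined by a single cohomology-valued series. Under Sheridan's hypothesis, this series has the form $\sum_p t_p\mathsf a_p$, where the $\mathsf a_p$ are the first-order deformation classes and the $t_p$ are coordinates on the base. So each deformation comes with its own coordinates, and written in those coordinates the two deformations are equal.

### 1.2 Standing notation and conventions

We work over a field $\Bbbk$ of characteristic zero. Everything is graded by an abelian group $G$, equipped with maps $\mathbb Z\to G\to\mathbb Z/2$ that specify integer degrees and signs. Completions are taken degree by degree.

For an $A_\infty$ category $\mathcal A$ with structure maps $\mu_0$, let $\mathfrak g=CC^\bullet(\mathcal A)[1]$. It carries the Gerstenhaber bracket and the differential $\partial=[\mu_0,-]$. Cochains of length zero are included, so deformations and functors may be curved. As in [She20], $HH^2(\mathcal A,\mathcal A\otimes V)$ means $H^1(\mathfrak g\otimes V)$.

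### 1.3 The relative Fukaya category

Let $(X,D,\omega)$ be a relative Kähler manifold in the sense of [She20], and let $\{D_p\}_{p\in P}$ be the components of $D$. Then $H_2(X,X\setminus D)=\mathbb Z^P$, with basis $u_p$ dual to the $D_p$. Following [She20], the case "$D$ smooth" is the case of a single component.

Fix a full-dimensional convex cone
$$\mathsf N\subset\mathbb R_{\ge0}^P\subset H^2(X,X\setminus D;\mathbb R)$$
of effective nef divisors. For $K\subset P$, put $\mathsf N^K=\{\ell\in\mathsf N:\ell(u_p)=0\text{ for }p\in K\}$. The cone is *nice* if, whenever $\bigcap_{p\in K}D_p\ne\emptyset$, the cone $\mathsf N^K$ spans $\mathbb R^{P\setminus K}$ and has the same image as $\mathsf N$ in $H^2(X;\mathbb R)$.

Set $NE=\mathsf N^\vee\cap\mathbb Z^P$ and $\tilde R=\Bbbk[NE]$. Write $r^u$ for the monomials, $r_p=r^{u_p}$, and $\tilde{\mathfrak m}$ for the span of the non-constant monomials. Here $G$ is the first homology of the Lagrangian Grassmannian bundle of $X\setminus D$. By definition, the degree of $r^u$ is even and projects to minus the boundary of $u$ in $H_1(X\setminus D)$. We write $NE_0$ and $\tilde R_0$ for the degree-zero parts.

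Let $(R,\mathfrak m)$ be the completion of $(\tilde R,\tilde{\mathfrak m})$ with respect to an *order* on monomials. The order used in [She20] is the *adic order*, the largest $k$ with $r^u\in\tilde{\mathfrak m}^k$. We also allow the *area order* $\lambda(u)$, where $\lambda$ lies in the interior of $\mathsf N$ and is scaled to be at least $1$ on $NE\setminus0$. Throughout, the completion is understood to have the following property.

> $(*)$ If $\phi$ is a formal series in monomials of degree zero and $r_p\phi\in R$, then $\phi\in R$.

**Remark 1.1.** For the area order, $(*)$ holds for every cone, because every homogeneous formal series converges. For the adic order, it holds whenever $NE_0$ is finitely generated, because every series of degree zero then converges. This covers $D$ smooth and all rational polyhedral cones, where the two completions coincide.

For other cones, [She20] uses $(*)$ for the adic completion without comment, in the proof of Lemma 2.4 there. We make no claim about an adic completion that violates $(*)$. Appendix A shows that the algebraic versality lemma of [She20] can fail for such a ring.

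A *deformation* of $\mathcal A$ over $R$ is an $A_\infty$ structure $\mu_0+\alpha$ with $\alpha\in(\mathfrak g\hat\otimes\mathfrak m)^1$. Thus $\alpha$ is a Maurer–Cartan element:
$$\partial\alpha+\tfrac12[\alpha,\alpha]=0.$$
Writing $\alpha=\sum_u r^u\alpha_u$, its *first-order deformation classes* are $\mathsf a_p=[\alpha_{u_p}]$.

The relative Fukaya category $\mathcal F(X,D,\mathsf N)$ is a deformation of $\mathcal F(X\setminus D)$ over $R$. This is a standing assumption of [She20]; see [PS] for a construction. Let $\mathcal A_R\subset\mathcal F(X,D,\mathsf N)$ be a full subcategory, deforming $\mathcal A\subset\mathcal F(X\setminus D)$, with first-order classes $\mathsf a_p$.

### 1.4 Versality

Let $\operatorname{Aut}(R)$ be the group of automorphisms of $R$ as a graded, filtered $\Bbbk$-algebra.

**Definition 1.2.** Call a deformation $\mathcal B_R$ of $\mathcal A$, with first-order classes $\mathsf b_p$, *admissible* if the $r_p\mathsf b_p$ span $HH^2(\mathcal A,\mathcal A\otimes\tilde{\mathfrak m}/\tilde{\mathfrak m}^2)$. We call $\mathcal A_R$ *$R$-complete* if every admissible $\mathcal B_R$ admits $\psi^*\in\operatorname{Aut}(R)$ and a possibly curved $A_\infty$ functor
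$$F:\mathcal B_R\dashrightarrow\psi^*\mathcal A_R,\qquad F\equiv\mathrm{id}\pmod{\mathfrak m}.$$
We call it *$R$-versal* if, in addition, $\mathcal B_R$ determines the action of $\psi^*$ on $\mathfrak m/\mathfrak m^2$.

**Theorem 1** ([She20, Theorem 5.5]). *Assume that:*

- *$\mathsf N$ is nice, or $D$ is smooth;*
- *the classes $r_p\mathsf a_p$ generate $HH^2(\mathcal A,\mathcal A\otimes\tilde{\mathfrak m})$ over $\tilde R_0$.*

*Then $\mathcal A_R$ is $R$-complete. If no $\mathsf a_p$ vanishes, it is $R$-versal.*

For $D$ smooth, [She20] also assumes semi-positivity. That serves to identify the $\mathsf a_p$ geometrically, and is not needed here.

### 1.5 Versality in the presence of a group action

Now let a finite signed group $(\Gamma,\sigma)$ act as in [She20, §5.3], so that $\mathcal A_R$ is an equivariant deformation. This structure is the setting of the second theorem, and we take it as given. It amounts to the following data.

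- $\Gamma$ acts on $G$, fixing the image of $\mathbb Z$. All the actions below are graded relative to this one.
- $\Gamma$ permutes $P$ and acts on $R$ by automorphisms $\gamma\cdot r^u=\pm r^{\gamma u}$. For the area order we take $\lambda$ invariant.
- $\Gamma$ acts on $\mathfrak g$ by Lie algebra automorphisms fixing $\mu_0$, and the Maurer–Cartan element of $\mathcal A_R$ is invariant.

When $\Gamma$ acts on $\mathcal A$ only up to shifts, $\mathfrak g$ denotes the quasi-isomorphic subalgebra of cochains compatible with shifts.

In Definition 1.2 we now take $\mathcal B_R$ equivariant. It is admissible if the span of the $r_p\mathsf b_p$ contains $HH^2(\mathcal A,\mathcal A\otimes\tilde{\mathfrak m}/\tilde{\mathfrak m}^2)^\Gamma$.

**Theorem 2** ([She20, Theorem 5.13]). *Assume that:*

- *$\mathsf N$ is nice, or $D$ is smooth;*
- *$HH^2(\mathcal A,\mathcal A\otimes\tilde{\mathfrak m})^\Gamma\subset\sum_p\tilde R_0\cdot r_p\mathsf a_p$.*

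*Then $\mathcal A_R$ is $R$-complete as an equivariant deformation. If no $\mathsf a_p$ vanishes, it is $R$-versal.*

Theorem 1 is the case $\Gamma=1$, so we give a single proof.

**Remark 1.3.** The gauge condition we use is classical. It is due to Kuranishi [Kur65], and is developed for differential graded Lie algebras in [NR66, GM90, Man99]. Polishchuk uses similar normal forms for minimal $A_\infty$ structures [Pol17]. The survey [She18] approaches versality through the closely related minimal $L_\infty$ models. Lemma 2.2 and the second half of Lemma 3.1 below come from [She20], and we include their proofs.

Our contribution is the deduction of Theorems 1 and 2 from this gauge. It replaces the joint induction on the mirror map and the gauge transformation in [She20, Lemma 2.12], which follows [Sei15, Lemma 3.5]. In that induction, each correction to $r_p$ also moves the other generators of $\mathfrak m$, which may involve negative powers of $r_p$. Here the parameters are changed only after the gauge is fixed, so there are no such interactions to control. The group is handled by choosing one invariant splitting, and the functor is a product of two exponentials.

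A later versality theorem [GHHPS, Appendix A] allows more general ground rings and obstructed directions, but no group action. We do not address those extensions.

## 2 Versality

This section is purely algebraic. The order of a series is the least order of a monomial occurring in it. Order is superadditive under products, and is at least $1$ on $\mathfrak m$.

### 2.1 Coefficient ring

**Definition 2.1.** The ring $R$ is *nice* if, for every $p$:

- **(N1)** $u_p$ lies in $NE$ and is not a sum of two non-zero elements of $NE$;
- **(N2)** if $u\in NE$ is non-zero and $\deg r^u=\deg r_p$, then $u-u_p\in NE_0$.

We assume this for the rest of §2. By (N1), *an expression containing two factors from $\mathfrak m$ has no $r_p$-coefficient*. For instance, the Maurer–Cartan equation gives $\partial\alpha_{u_p}=0$, so the classes $\mathsf a_p$ are defined.

An element $\phi\in R_0$ is a unit exactly when its constant term $\phi(0)$ is non-zero.

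**Lemma 2.2.** *The elements of $\operatorname{Aut}(R)$ are exactly the maps*
$$\phi^*(r^u)=r^u\prod_p\phi_p^{n_p}\qquad\Big(u=\sum_pn_pu_p\Big),\tag{2.1}$$
*where the $\phi_p$ are units of $R_0$.*

*Proof.* Formula (2.1) defines a graded, filtered algebra map. It is the sum of a map rescaling each monomial by a non-zero constant and a map raising order by at least $1$. A geometric series therefore inverts it.

Conversely, let $\theta\in\operatorname{Aut}(R)$. By (N2) and $(*)$, we have $\theta(r_p)=r_p\phi_p$ and $\theta^{-1}(r_p)=r_p\phi'_p$ with $\phi_p,\phi_p'\in R_0$. Then $\phi_p\,\theta(\phi'_p)=1$, so $\phi_p$ is a unit. Given $u\in NE$, write $u=u^+-u^-$ with $u^\pm\in\mathbb Z_{\ge0}^P$. Applying $\theta$ to $r^ur^{u^-}=r^{u^+}$ gives (2.1). ∎

### 2.2 Deformation theory

Choose a graded, $\Gamma$-invariant decomposition
$$\mathfrak g=B\oplus H\oplus W,\qquad B=\operatorname{im}\partial,\qquad B\oplus H=\ker\partial.$$
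One exists because graded projections can be averaged over $\Gamma$. We identify $H$ with the cohomology of $\mathfrak g$, and write $\pi$ for the projection onto it.

Let $h$ vanish on $H\oplus W$ and invert $\partial:W\to B$ on $B$. Then $\partial h$ and $h\partial$ are the projections onto $B$ and $W$, so
$$1=\partial h+\pi+h\partial.\tag{2.2}$$
Extend these operators coefficientwise to $\mathfrak g\hat\otimes\mathfrak m$. They commute with $\Gamma$. They also commute with $\operatorname{Aut}(R)$, which acts only on the second factor.

**Definition 2.3.** A Maurer–Cartan element $\alpha$ is *normal* if $\partial h\alpha=0$.

Call a self-map $\Theta$ of a graded piece of $\mathfrak g\hat\otimes\mathfrak m$ a *contraction* if
$$\operatorname{ord}(\Theta x-\Theta y)\ge\operatorname{ord}(x-y)+1.$$
By completeness, a contraction has exactly one fixed point, namely $\lim\Theta^n(0)$.

**Lemma 2.4.** *A normal Maurer–Cartan element $\alpha$ is determined by $\pi\alpha$.*

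*Proof.* By (2.2) and the Maurer–Cartan equation, $\alpha$ is the fixed point of the contraction $x\mapsto\pi\alpha-\frac12h[x,x]$. ∎

**Lemma 2.5.** *Let $\alpha$ be an invariant Maurer–Cartan element with first-order classes $\mathsf a_p$. There is an invariant $f\in(\mathfrak g\hat\otimes\mathfrak m)^0$ such that*
$$e^{\operatorname{ad}f}(\mu_0+\alpha)=\mu_0+\bar\alpha,$$
*where $\bar\alpha$ is an invariant normal Maurer–Cartan element. The $r_p$-coefficient of $\pi\bar\alpha$ is $\mathsf a_p$.*

*Proof.* For any $f$, the element $\bar\alpha$ so defined is Maurer–Cartan, since $e^{\operatorname{ad}f}$ preserves the bracket. Expanding the exponential gives
$$\bar\alpha=\alpha+Q(f)-\partial f,\qquad Q(f)=[f,\alpha]+\sum_{n\ge2}\frac{(\operatorname{ad}f)^n}{n!}(\mu_0+\alpha).$$
Every term of $Q$ has at least two factors from $\mathfrak m$. Hence $f\mapsto h(\alpha+Q(f))$ is a contraction. Let $f$ be its fixed point. Then
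$$\bar\alpha=(1-\partial h)(\alpha+Q(f)),$$
which is normal. The contraction commutes with $\Gamma$, so its unique fixed point is invariant, and so is $\bar\alpha$. Finally, $Q(f)$ has no $r_p$-coefficient and $\pi\partial f=0$. ∎

### 2.3 Versality

**Lemma 2.6.** *Let $\alpha,\beta$ be invariant Maurer–Cartan elements with first-order classes $\mathsf a_p,\mathsf b_p$, and let $\bar\alpha,\bar\beta$ be given by Lemma 2.5. Assume that:*

- *$H^1(\mathfrak g\otimes\tilde{\mathfrak m})^\Gamma\subset\sum_p\tilde R_0\cdot r_p\mathsf a_p$;*
- *$\mathsf b_p\ne0$ whenever $\mathsf a_p\neq0$.*

*Then $\bar\beta=\psi^*\bar\alpha$ for some $\psi^*\in\operatorname{Aut}(R)$.*

*Proof.* Put $\kappa=\sum_pr_p\mathsf a_p$. We first show that $\pi\bar\beta$ is obtained from $\kappa$ by an automorphism of $R$.

Write $\pi\bar\beta=\sum_ur^ux_u$. The terms indexed by one $\Gamma$-orbit form a finite invariant sum, to which the first hypothesis applies. Therefore
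$$x_u=\sum_pc_{p,u}\mathsf a_p,\qquad c_{p,u}\in\Bbbk,\qquad c_{p,u}=0\text{ unless }u-u_p\in NE_0.$$
We take $c_{p,u}=0$ when $x_u=0$. Set $\chi_p=\sum_uc_{p,u}r^{u-u_p}$. The series $r_p\chi_p$ involves only monomials occurring in $\pi\bar\beta$, so it converges, and $\chi_p\in R_0$ by $(*)$. If $\mathsf a_p=0$, replace $\chi_p$ by $1$. We now have
$$\pi\bar\beta=\sum_pr_p\chi_p\,\mathsf a_p.$$
By (N1), the $r_p$-coefficient of this equation is $\mathsf b_p=\chi_p(0)\mathsf a_p$. The second hypothesis then shows that every $\chi_p$ is a unit. So $\pi\bar\beta=\chi^*\kappa$ with $\chi^*\in\operatorname{Aut}(R)$, by Lemma 2.2.

The same argument with $\alpha$ in place of $\beta$ gives $\pi\bar\alpha=\phi^*\kappa$ with $\phi^*\in\operatorname{Aut}(R)$. Now $(\phi^*)^{-1}\bar\alpha$ and $(\chi^*)^{-1}\bar\beta$ are normal Maurer–Cartan elements, and both project to $\kappa$. They are equal by Lemma 2.4. Take $\psi^*=\chi^*\circ(\phi^*)^{-1}$. ∎

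**Remark 2.7.** Although Theorem 2 does not require it, $\psi^*$ commutes with $\Gamma$. Indeed, (N1) and (N2) force the $r_p$ to have distinct degrees, so the $\chi_p$ above are unique. Since $\gamma(r_p\mathsf a_p)=r_{\gamma p}\mathsf a_{\gamma p}$, it follows that $\gamma\chi_p=\chi_{\gamma p}$. The same holds for the $\phi_p$.

### 2.4 Application to $A_\infty$ structures

We use the usual description of $A_\infty$ functors through the bar construction. Let $T$ be the coalgebra of composable words in $\mathcal A[1]$, including an empty word at each object, with the deconcatenation coproduct $\Delta$. A cochain $c$ extends to a coderivation $\hat c$ of $T$, and Gerstenhaber brackets become graded commutators.

A curved functor from a deformation $\mu$ to a deformation $\mu'$, congruent to the identity, is a continuous $R$-linear coalgebra map $\Phi\equiv\mathrm{id}$ of $T\hat\otimes R$ with $\Phi\hat\mu=\hat\mu'\Phi$. It must have degree zero and preserve the endpoints of words. Its components are obtained by projecting to words of length one.

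Let $f\in(\mathfrak g\hat\otimes\mathfrak m)^0$. Exponentiating $\Delta\hat f=(\hat f\otimes1+1\otimes\hat f)\Delta$ shows that $e^{\hat f}$ is a coalgebra automorphism. Moreover, $e^{\hat f}\hat\mu e^{-\hat f}$ is the coderivation of $e^{\operatorname{ad}f}\mu$. So $e^{\hat f}$ is an invertible functor from $\mu$ to $e^{\operatorname{ad}f}\mu$, congruent to the identity.

**Proposition 2.8.** *Let $R$ be nice, and let $\mathcal A_R$ be an equivariant deformation with*
$$HH^2(\mathcal A,\mathcal A\otimes\tilde{\mathfrak m})^\Gamma\subset\sum_p\tilde R_0\cdot r_p\mathsf a_p.$$
*Then $\mathcal A_R$ is $R$-complete. If no $\mathsf a_p$ vanishes, it is $R$-versal.*

*Proof.* Let $\mathcal B_R$ be admissible, and let $\alpha,\beta$ be the Maurer–Cartan elements of $\mathcal A_R,\mathcal B_R$. The class $\sum_pr_p\mathsf a_p$ is invariant, so modulo $\tilde{\mathfrak m}^2$ it is a linear combination of the $r_p\mathsf b_p$. By (N1), each $\mathsf a_p$ is therefore a multiple of $\mathsf b_p$. Hence Lemma 2.6 applies, and gives $\bar\beta=\psi^*\bar\alpha$.

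Let $f$ and $g$ be the elements given by Lemma 2.5 for $\alpha$ and $\beta$. Then
$$e^{\operatorname{ad}g}(\mu_0+\beta)=e^{\operatorname{ad}\psi^*f}(\mu_0+\psi^*\alpha).$$
So $e^{-\widehat{\psi^*f}}e^{\hat g}$ is a functor $\mathcal B_R\dashrightarrow\psi^*\mathcal A_R$ congruent to the identity. This proves completeness.

For versality, consider any pair $(\psi^*,F)$ as in Definition 1.2. By Lemma 2.2, $\psi^*$ is given by units $\psi_p$. Write $F=\mathrm{id}+\sum_{u\neq0}r^uF_u$. By (N1), the $r_p$-coefficient of the functor equation is
$$\beta_{u_p}-\psi_p(0)\,\alpha_{u_p}=\partial F_{u_p}.$$
Thus $\mathsf b_p=\psi_p(0)\mathsf a_p$. If no $\mathsf a_p$ vanishes, this determines all the constants $\psi_p(0)$. By (2.1), these determine the action of $\psi^*$ on $\mathfrak m/\mathfrak m^2$. ∎

## 3 The relative Fukaya category

### 3.1 Nice cones

**Lemma 3.1.** *If $\mathsf N$ is nice or $D$ is smooth, then $R$ is nice.*

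*Proof.* If $D$ is smooth, then $NE=\mathbb Z_{\ge0}$ and both conditions are clear. Suppose that $\mathsf N$ is nice. We only use the sets $K=\{p\}$.

*(N1).* We have $u_p\in NE$ because $\mathsf N\subset\mathbb R^P_{\ge0}$. Suppose $u_p=v+w$ with $v,w\in NE$. For $\ell\in\mathsf N^{\{p\}}$, the non-negative numbers $\ell(v)$ and $\ell(w)$ sum to zero, so both vanish. Such $\ell$ span the annihilator of $u_p$, so $v$ and $w$ are integer multiples of $u_p$. The multiples are non-negative, since some element of $\mathsf N$ is positive on $u_p$. Hence one of them is zero.

*(N2).* Suppose $u\in NE$ and $\deg r^u=\deg r_p$. Then $u-u_p$ has zero boundary in $H_1(X\setminus D)$, so it comes from $H_2(X)$. Given $\ell\in\mathsf N$, choose $\ell'\in\mathsf N^{\{p\}}$ with the same image in $H^2(X;\mathbb R)$. Then
$$\ell(u-u_p)=\ell'(u-u_p)=\ell'(u)\ge0.$$
So $u-u_p\in NE$, and it has degree zero. ∎

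### 3.2 Versality with and without equivariance

*Proof of Theorems 1 and 2.* The ring $R$ is nice by Lemma 3.1. Proposition 2.8 now gives Theorem 2, and its case $\Gamma=1$ gives Theorem 1. ∎

## Appendix A Completing the coefficient ring

This appendix is not used in the proofs. It justifies the convention $(*)$, by showing that the algebraic versality statement [She20, Lemma 2.12] can fail for an adic completion without it.

Let $M\subset\mathbb Z^3$ be the set of lattice points in the closed cone spanned by
$$w_n=\Big(1,n,\tbinom n2\Big)\quad(n\ge0),\qquad w_\infty=(0,0,1).$$
Its elements with first coordinate $0$ or $1$ are $kw_\infty$ and $w_n+kw_\infty$, for $k\ge0$. Their adic orders are $k$ and $k+1$. The vectors $w_0,w_1,w_2$ form a basis of $\mathbb Z^3$, and
$$w_\infty+2w_1=w_0+w_2,\qquad w_0+w_{2n}=2w_n+n^2w_\infty.\tag{A.1}$$

Take $NE=M\times M$. Let $u_1,u_2,u_3$ be the vectors $(w_i,0)$ and $u_4,u_5,u_6$ the vectors $(0,w_i)$, for $i=0,1,2$. Give $(x,y)$ the even degree $(0,x-y)\in G=\mathbb Z\oplus\mathbb Z^3$. Condition (N1) is clear. Condition (N2) follows from $(w_i+y,y)=(w_i,0)+(y,y)$ and the symmetric identity.

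The series
$$\chi=1+\sum_{n\ge1}r^{(w_{2n},w_{2n})}$$
has infinitely many terms of order $2$, so it does not lie in the adic completion $R$. But $r_1\chi\in R$, by the second relation in (A.1). So $(*)$ fails.

Let $\mathfrak g$ have zero differential and bracket, with basis $\mathsf a_1,\dots,\mathsf a_6$ in degrees $1-\deg r_p$. Consider
$$\alpha=\sum_pr_p\mathsf a_p,\qquad\beta=\alpha+r_1(\chi-1)\mathsf a_1.$$
Both have first-order classes $\mathsf a_p$, and the spanning hypotheses hold by (N2). The gauge action is trivial, so completeness would require $\psi^*\alpha=\beta$. That means $\psi^*r_1=r_1\chi$, with the other $r_p$ fixed. The first relation in (A.1) then forces
$$\psi^*r^{(w_\infty,0)}=r^{(w_\infty,0)}\chi.$$
This series has infinitely many terms of order $3$, so it does not lie in $R$, and no such $\psi^*$ exists.

The example is algebraic, and we do not claim that it arises from a Fukaya category. In the area completion $\chi$ is a unit, and the difficulty disappears.
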